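# Exact excitation fronts and their velocity in a chain of bistable self-excited oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract:** In a chain of bistable self-excited oscillators, the oscillating state can invade the state of rest. Simulations and a piecewise linear model indicate that the velocity of this front grows linearly with the elastic coupling $c$. We prove that such fronts exist for the smooth Van der Pol nonlinearity, and we determine their velocity. When the damping parameter is below a threshold, the averaged chain has a front for every large $c$, with velocity $c+\Gamma c^{1/3}+O(c^{-1/3})$. The constant $\Gamma$ is fixed by the unique positive front of a third-order equation. Outside a discrete set of damping parameters, we also construct exact fronts of the original chain, without averaging, at an infinite sequence of locked parameter values. They move slightly faster than the maximal group velocity. A bound on general solutions, valid also for friction-excited chains, shows that the linear law fails for stiff coupling.

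## 1. Introduction

Friction and other sources of negative damping can make a mechanical element bistable, so that a stable rest state coexists with a stable limit cycle. When such elements are coupled elastically, a local vibration may stay localized or spread through the structure. Chains of bistable oscillators were studied by Defontaines, Pomeau and Rostand [1], and localized stick-slip states by Papangelo et al. [2].

Shiroky, Papangelo, Hoffmann and Gendelman [3] compared a friction-excited chain with a chain of bistable Van der Pol (VdP) oscillators. In both they observed fronts whose velocity is asymptotically linear in the coupling. Their analytical solution requires averaging the equations and then replacing the nonlinearity by a piecewise linear function. Bergland, Bramburger and Sandstede [4] later analysed localized states at weak coupling, rigorously when the coupling is dissipative. We know of no existence proof for fronts in the smooth, elastically coupled chain. The theory of monotone lattices [5] does not apply, because there is no comparison principle. Propagation at the maximal group velocity has been found by Whitham's method for instability fronts in conservative media [6], but the rest state here is stable.

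This paper constructs the fronts and derives their velocity. Section 2 states the results. Section 3 solves a reduced third-order equation. Section 4 continues its solution, first to the averaged chain and then to the original one. Section 5 bounds the velocity of general solutions.

Several tools are borrowed. Travelling waves in oscillator chains were treated through advance-delay equations in [7], and third-order reductions at a point of zero dispersion appear in [8]. Third-order connections between adjacent equilibria were studied in [9, 10]; ours must cross an intermediate equilibrium. We compare Fourier multipliers as in [11] and separate the core from the far field as in [12]. Section 5 is a propagation bound in the spirit of [13].

## 2. Model: A chain of coupled bistable VdP oscillators

### 2.1 Equations of motion

We consider Model II of [3] on the infinite lattice:

$$\ddot y_n+y_n+\kappa(2y_n-y_{n-1}-y_{n+1})+\varepsilon\dot y_n(1-ay_n^2+by_n^4)=0,\qquad \kappa=\varepsilon c. \tag{1}$$

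Here $a,b>0$ and $\eta=b/a^2<1/8$. In the slow time $\tau=\varepsilon t$, the averaged chain of [3] is

$$\frac{d\varphi_n}{d\tau}=\frac{ic}{2}(2\varphi_n-\varphi_{n-1}-\varphi_{n+1})-\frac{\varphi_n}{2}\Big(1-\frac a4|\varphi_n|^2+\frac b8|\varphi_n|^4\Big). \tag{2}$$

Let $\varphi_{us}<\varphi_s$ be the amplitudes of the unstable and stable cycles of one cell, and put $\theta=\varphi_{us}^2/\varphi_s^2$. Then $\eta=\theta/[2(1+\theta)^2]$, which increases with $\theta\in(0,1)$. Define

$$f(u)=\frac{u(|u|^2-\theta)(1-|u|^2)}{1-\theta},\qquad F(u)=\int_0^uf,\qquad r=\frac{1-\theta}{2\theta}.$$

For $\varphi_n=\varphi_su$, the last term of (2) equals $\varphi_s\,rf(u)$.

The undamped chain has dispersion relation $\omega(k)=\sqrt{1+2\kappa(1-\cos k)}$. Put $\Lambda=\sqrt{1+4\kappa}$. The group velocity is maximal at $k_*$, where $\cos k_*=(\Lambda-1)/(\Lambda+1)$, and

$$v_*:=\omega'(k_*)=\frac{\Lambda-1}{2},\qquad \omega(k_*)=\sqrt\Lambda=v_*\tan k_*,\qquad \omega'''(k_*)=-v_*. \tag{3}$$

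Let $q_j\in(\pi j,\pi j+\pi/2)$, $j\ge1$, solve $\tan q_j=q_j$, and set

$$v_j=\Big(\sqrt{1+q_j^2}-1\Big)^{-1},\qquad \kappa_j=v_j(1+v_j).$$

Thus $\kappa_1\approx0.355$, $\kappa_2\approx0.169$ and $\kappa_j\sim1/(\pi j)$. At $\kappa=\kappa_j$ we have $v_*=v_j$, $q_j=k_*+\pi j$ and $\omega(k_*)=v_*q_j$. The last relation locks the carrier wave to its envelope.

### 2.2 Fronts and their velocity

The reduced problem is

$$W'''=\gamma W'-f(W),\qquad W>0,\qquad W(-\infty)=0,\quad W(+\infty)=1. \tag{4}$$

**Result 1 (reduced problem).** *There is $\theta_0\in(1/9,1/3)$ such that (4) has a solution with $\gamma\ge0$ if and only if $\theta\le\theta_0$. The pair $(\gamma,W)$ is unique up to translation. The function $\gamma(\theta)$ is analytic and strictly decreasing, and $\gamma(\theta_0)=0$.*

The corresponding threshold satisfies $0.045<\eta_0<3/32$. For $\eta\le\eta_0$ we put

$$\Gamma(\eta)=\gamma\,(r^2/6)^{1/3}.$$

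Below, all constants may depend on $a$ and $b$, but not on $c$ or $j$.

**Result 2 (averaged chain).** *Let $\eta\le\eta_0$. For all large $c$, Eq. (2) has a solution*

$$\varphi_n=\varphi_s(-i)^ne^{ic\tau}\,U\big(\delta(\hat v\tau-n)\big),\qquad \delta=(6r/c)^{1/3}.$$

*The profile $U$ is real, tends exponentially to $0$ at $-\infty$ and to $1$ at $+\infty$, and equals $W+O(c^{-2/3})$ uniformly. The velocity is*

$$\hat v=c+\Gamma c^{1/3}+O(c^{-1/3}). \tag{5}$$

This includes the value $\eta=1/32$ used for the front simulations in [3].

**Result 3 (original chain).** *Let $\eta\in(0,\eta_0)$ lie outside a set $\mathcal E$ whose only possible accumulation point is $0$. There is $c_0$ with the following property. For every $c\ge c_0$ and every $j\ge1$, there is an $\varepsilon$ with $\varepsilon c=\kappa_j(1+O(c^{-2/3}))$ for which (1) has an exact solution*

$$y_n(t)=(-1)^{jn}Y(vt-n),\qquad Y(\zeta)=\varphi_sW(\delta\zeta)\cos q\zeta+O(c^{-1/3}).$$

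*The error is uniform in $\zeta$, while $q=q_j+O(c^{-2/3})$ and $\delta=(6\varepsilon r/v_*)^{1/3}(1+O(c^{-1/3}))$. The function $Y$ tends exponentially to $0$ at $-\infty$ and to a nonzero periodic wave at $+\infty$. With $v_*$ evaluated at $\kappa=\varepsilon c$,*

$$v=v_*+\Gamma\,\varepsilon^{2/3}v_*^{1/3}+O(\varepsilon). \tag{6}$$

For each fixed $c\ge c_0$, these values of $\varepsilon$ accumulate at zero.

## 3. The reduced third-order model

We solve (4) by shooting from $W=0$. Section 3.1 classifies the orbits, and 3.2 controls the tail of a front. Section 3.3 proves monotonicity in the parameters, and 3.4 locates the threshold. Section 3.5 treats the linearization. Throughout, $\gamma\ge0$ and the independent variable is $x$.

### 3.1 Returning and escaping orbits

At $W=0$ and at $W=1$, the characteristic equation has one positive root and two roots with negative real part. Hence a single orbit leaves $0$ with $W>0$, and it depends analytically on $(\gamma,\theta)$. Along it,

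$$E=F(W)+W'W'',\qquad E'=W''^2+\gamma W'^2.$$

So $E$ increases strictly from $0$. In particular, **$F(W)$ is positive at every critical point of $W$ and increases from one critical point to the next.**

Note that $F\le0$ on $[0,\sqrt\theta]$ and $F<0$ on $[\sqrt{3/2},\infty)$. If $\theta\ge1/3$, then $F\le0$ everywhere. Otherwise $\max F=F(1)>0$.

We say that the orbit *returns* if it reaches $0$ before $\sqrt{3/2}$, and *escapes* if it reaches $\sqrt{3/2}$ first. Both crossings are transversal, so both conditions are open in the parameters. An escaping orbit increases from then on, so it cannot solve (4).

If neither event occurs, $W$ is bounded, and by interpolation so are $W'$ and $W''$. Then $E$ converges, and the limit set consists of bounded solutions with $W''=0$. The orbit therefore tends to an equilibrium with $F>0$, which must be $1$. It is a front.

On an interval where $W$ is monotone, put $p=|W'|$. Then $W''^2dx=\frac49[(p^{3/2})_W]^2|dW|$. Suppose that $p$ changes between $0$ and $p_1$ over a height $h$. The Cauchy–Schwarz inequality gives

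$$\int W''^2dx\ge\frac{4p_1^3}{9h}. \tag{7}$$

On the first ascent, $(p^3)_W=3(E-F)>-3F$. Since $|f|/W$ decreases on $(0,\sqrt\theta]$, we have $-F\ge W|f|/2$ there, and integration gives

$$p^3\ge|f(W)|\,W^2/2,\qquad 0<W\le\sqrt\theta. \tag{8}$$

Three cases can be decided at once.

- If $\theta\ge1/3$, there is neither a critical point nor a front, so the orbit escapes.
- If $\theta<1/3$ and $\gamma$ is large, (8) gives $E\ge\gamma\int_0^{\sqrt\theta}p\,dW>F(1)$ beyond $W=\sqrt\theta$. Again the orbit escapes.
- If the first critical point has $W\le1$, the orbit returns. Indeed, there $W''<0$: the alternative $W''=0$ gives either the equilibrium or $W'''<0$, and the latter contradicts $W'>0$ just before. No lower level has a larger value of $F$, so the descent continues to $0$.

### 3.2 The tail of a front

Let $\ell\in(\sqrt\theta,1)$ be the largest zero of $f'$. We claim that **after first crossing the level $\ell$, a front stays above it.**

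Suppose not. Then the front descends to a critical point at a level $W_2\in(\sqrt\theta,\ell]$. The preceding critical point is higher and has a smaller value of $F$, so it lies above $1$. Put $d=1-W_2$ and $s=W-W_2$. On the descent from $1$ to $W_2$, put $S=p^3$ and $Z=S_W/3=F-E$. Both vanish at $s=0$, and

$$Z_W=f+Z^2/S+\gamma p.$$

Since $Z$ increases with $W$, we have $S\le3sZ$. Since $f/(1-W)$ increases, $f\ge f(W_2)(d-s)/d$. Hence

$$Z_W\ge\frac{f(W_2)}{d}(d-s)+\frac{Z}{3s},\qquad\text{so}\qquad Z\ge\frac{f(W_2)}{d}\Big(\frac32ds-\frac35s^2\Big).$$

The speed $p_1$ at the downward crossing of $W=1$ therefore satisfies $p_1^3\ge\frac{33}{20}f(W_2)d^2$.

The preceding upward crossing is at least as fast. To see this, note that

$$H=(W-1)W''-\tfrac12W'^2-\tfrac\gamma2(W-1)^2$$

has derivative $-(W-1)f(W)\ge0$ for $W\ge1$, and equals $-p^2/2$ at a crossing.

The excursion above $1$ has height less than $0.225$. Apply (7) to its first rise, to its last fall, and to the descent from $1$ to $W_2$. Since $F(W_2)$ is the value of $E$ at the critical point,

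$$\frac{F(W_2)}{f(W_2)}\ge\frac{11}{15}\,(d+8.8\,d^2). \tag{9}$$

For the opposite estimate, use the identity

$$3uf-8F=\frac{u^2}{3}\Big(f'+\frac{4\theta}{1-\theta}\Big),$$

together with $f'(W_2)\ge0$ and $(1-\theta)f\le u/4$. They give

$$\frac{F(W_2)}{f(W_2)}\le W_2\Big(\frac38-\frac{2\theta}3\Big). \tag{10}$$

If $\theta\le1/8$, then $f'(0.8)<0$ and so $\ell<0.8$. The right side of (9) exceeds $0.40$, while that of (10) is at most $0.30$.

If $1/8<\theta<1/3$, then $f'(0.85)<0$ and so $\ell<0.85$. The right side of (9) exceeds $0.255$, while that of (10) is below $0.248$.

Both cases are contradictory, which proves the claim.

### 3.3 Dependence on the parameters

On the first ascent, regard $P=p^2/2$ as a function of $W<1$. Then $P_W=W''$ and $P_{WW}=\gamma-f/p$. The derivative $Q$ of $P$ with respect to $\gamma$ or $\theta$ satisfies

$$Q_{WW}=\frac{f}{p^3}Q+g,\qquad g=1\quad\text{or}\quad g=-\frac{\partial_\theta f}{p}=\frac{W(1-W^2)^2}{(1-\theta)^2p},$$

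respectively. Near $W=0$ we have $P\sim\lambda^2W^2/2$, where the positive eigenvalue $\lambda$ has positive derivatives in both parameters. So $Q$ and $Q_W$ are initially positive.

Let $g_2=\int_0^W(W-s)g(s)\,ds$. While $Q\ge0$ and $W\le\sqrt\theta$, we have $Q\le g_2$, and hence

$$Q_{WW}\ge g-|f|g_2/p^3.$$

The right side is nonnegative in both cases.

- For $g=1$, this is (8).
- In the second case, $|f|/p=gJ$ with $J=(1-\theta)(\theta-W^2)/(1-W^2)$, which is decreasing. Therefore $P\ge Jg_2$, and $|f|g_2\le pgP=p^3g/2$.

For $W\ge\sqrt\theta$, the inequality $Q_{WW}>0$ is immediate while $Q\ge0$. Thus $Q>0$ and $Q_W>0$ on the whole first ascent below $1$.

Now let $W$ be a front for $(\gamma,\theta)$. Let $\tilde W$ be the orbit for different parameters with $\tilde\gamma\ge\gamma$ and $\tilde\theta\ge\theta$, and let $\tilde f$ be its nonlinearity. By the above, $\tilde W$ reaches the level $\ell=\ell(\theta)$ with larger first and second derivatives than $W$. Place both crossings at $x=0$, and put

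$$z=\tilde W-W,\qquad e=z''-(\tilde\gamma-\gamma)(W-\ell).$$

Then

$$e'=\tilde\gamma z'+[f(W)-f(\tilde W)]+[f(\tilde W)-\tilde f(\tilde W)].$$

While $z'\ge0$, all three terms are nonnegative. Here we use $W\ge\ell$ from Section 3.2, the decrease of $f$ beyond $\ell$, and $\tilde f\le f$. Consequently $z''\ge e(0)>0$ for all $x\ge0$. We conclude that **increasing either parameter turns a front into an escaping orbit.**

The same argument applies to $z=\partial_\gamma W$ and $z=\partial_\theta W$, normalized by $W(0)=\ell$. They satisfy $z(0)=0$, $z'(0)>0$, $z''(0)>0$, and respectively

$$\big(z''-(W-\ell)\big)'=\gamma z'-f'(W)z,\qquad z'''=\gamma z'-f'(W)z-\partial_\theta f.$$

So both tend to $+\infty$. Hence the signed distance of the orbit from the stable manifold of $1$ has nonzero derivatives of the same sign in $\gamma$ and $\theta$. By the implicit function theorem, fronts lie locally on an analytic curve with $d\gamma/d\theta<0$. This holds also at $\gamma=0$.

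### 3.4 The threshold

We show that the orbit returns for $\gamma=0$ and $\theta=1/9$. Rescaling $x$ removes the factor $1/(1-\theta)$ from $f$. On the first ascent, (7) gives

$$(p^3)_W\ge\frac{4p^3}{3W}-3F,\qquad -F\ge\frac{W^2}{18}-\frac{5W^4}{18}.$$

Integrating, we find $p^3\ge W^3/10-5W^5/22$. Thus $p\ge0.42\,W$ for $W\le1/3$.

Suppose that the orbit does not return. Then $P>0$ on $(0,1)$ and $P(1)\ge0$. For $W\ge1/3$, integrating $P_{WW}=-f/p$ twice gives

$$P(W)\le\frac{2}{81}\,\frac{W-1/8}{0.42}-\int_{1/3}^W(W-s)\frac{f}{p}\,ds.$$

The first term is at most $mW$, with $m=0.052$. Hence $p\le\sqrt{2mW}$, and

$$P(1)\le m-\frac1{\sqrt{2m}}\int_{1/3}^1(1-s)\sqrt s\,\big(s^2-\tfrac19\big)(1-s^2)\,ds.$$

The integral is elementary and equals $0.0196\ldots$. This makes $P(1)<0$, a contradiction.

At $\gamma=0$, the orbit thus returns for $\theta=1/9$ and escapes for $\theta=1/3$. By openness there is a front at an intermediate value $\theta_0$, and it is unique by Section 3.3.

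For $\theta>\theta_0$, every orbit with $\gamma\ge0$ escapes, again by Section 3.3. For $\theta<\theta_0$, the orbit with $\gamma=0$ returns, by connectedness, while orbits with large $\gamma$ escape. So a front exists, and it is unique. This proves Result 1.

### 3.5 Perturbations of amplitude and phase

Let $\chi$ be a smooth step, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Fix $\alpha>0$ smaller than the moduli of the nonzero real parts of all the characteristic exponents below. Let $X$ be the space of continuous functions

$$B=\chi B_\infty+B_0,\qquad B_\infty\ \text{constant},\qquad \|B\|=|B_\infty|+\sup e^{\alpha|x|}|B_0|<\infty.$$

In $X^1$, the first derivative is included in the norm. Real and imaginary perturbations of $W$ are governed by

$$L=\partial^3-\gamma\partial+f'(W),\qquad L_1=\partial^3-\gamma\partial+f(W)/W.$$

We claim that, for each real $g\in X$, the equations

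$$Lz-\nu_1W'=g,\qquad\qquad L_1z-\nu_0W+\nu_2W''=g \tag{11}$$

can be solved for $z\in X^1$ and real numbers $\nu_i$. This holds for the first equation whenever $\eta\le\eta_0$, and for the second when $\eta<\eta_0$ and $\eta\notin\mathcal E$.

The limit $g_\infty$ is removed by a multiple of $\chi$ in the first equation, and by the choice of $\nu_0$ in the second. For a decaying right side, standard dichotomy theory [14] gives a solution that decays at $-\infty$. It is unique up to a multiple of $W'$ or $W$, respectively.

At $+\infty$ each operator has exactly one growing mode; the exponents of $L_1$ there are $0$ and $\pm\sqrt\gamma$. The solution lies in $X^1$ exactly when the coefficient of that mode vanishes. It therefore suffices to show that the solutions of $Lz=W'$ and $L_1z=W''$ that decay at $-\infty$ are unbounded. For $L$, this solution is $\partial_\gamma W$, which is unbounded by Section 3.3.

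For $L_1$, let $\psi\sim e^{-\sqrt\gamma x}$ at $+\infty$ solve the adjoint equation. It is given by

$$\psi(x)=e^{-\sqrt\gamma x}-\int_x^\infty\frac{\cosh\sqrt\gamma(s-x)-1}{\gamma}\,\frac{f(W(s))}{W(s)}\,\psi(s)\,ds. \tag{12}$$

Since $L_1W=0$, the expression $\psi W''-\psi'W'+\psi''W-\gamma\psi W$ is constant, and its limit at $+\infty$ is zero. The only adjoint mode that grows at $-\infty$ is $e^{-\lambda x}$. It would contribute a nonzero multiple of $3\lambda^2-\gamma>0$ to this constant. So $\psi$ decays at both ends.

A bounded solution of $L_1z=W''$ would force $\int\psi W''=0$. On the other hand, $L_1(xW)=3W''-\gamma W$ gives

$$3\int\psi W''=\gamma I,\qquad I(\theta)=\int\psi W\,dx.$$

The function $I$ is analytic on $(0,\theta_0)$, by (12) and the analytic dependence of the front on $\theta$.

As $\theta\uparrow\theta_0$, we have $\gamma\to0$, and the fronts converge with a uniform exponential decay rate $\alpha_0>0$. The kernel in (12) is at most $\frac12(s-x)^2e^{\sqrt\gamma(s-x)}$. Gronwall's inequality then gives $\psi=e^{-\sqrt\gamma x}(1+O(e^{-\alpha_0x}))$ uniformly for $x\ge0$. On $x\le0$, $\psi$ lies in the decaying subspace and is uniformly bounded. Hence

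$$I=\gamma^{-1/2}+O(1)\to\infty.$$

The zeros of $I$ can therefore accumulate only at $\theta=0$. We define $\mathcal E$ as the corresponding set of values of $\eta$, and the claim follows.

## 4. Travelling wave solutions

We write each lattice problem as a small perturbation of one convolution equation. Section 4.1 gives the common argument, 4.2 treats the averaged chain, and 4.3 treats the original chain.

### 4.1 Continuation of the reduced front

For $\mu=(\mu_0,\mu_1,\mu_2)$ near $\mu^*=(0,\gamma,0)$, let $K_\mu$ be the convolution kernel with symbol

$$m_\mu(s)=\big[1+i(\mu_0+\mu_1s+\mu_2s^2+s^3)\big]^{-1}.$$

Write $\langle s\rangle=1+|s|$. In some strip $|\mathrm{Im}\,s|\le\alpha'$, we have $|m_\mu|\le C\langle s\rangle^{-3}$. We take $\alpha<\alpha'$. The functions $K_\mu$, $K_\mu'$ and $K_\mu''$ are integrable with weight $e^{\alpha|x|}$.

Convolution with any kernel $K$ is bounded on $X$ by $C\int|K|e^{\alpha|x|}dx$. This follows from

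$$|\chi(x-x')-\chi(x)|\le Ce^{\alpha|x'|}e^{-\alpha|x|}.$$

By the Paley–Wiener theorem and the Cauchy–Schwarz inequality, this weighted integral is in turn bounded by a constant times the $L^2$ norms of the symbol on horizontal lines in the strip.

Put $\Phi(A)=A+f(A)$ and

$$T(A,\mu)=A-K_\mu*\Phi(A).$$

Then $T(W,\mu^*)=0$. To solve $DT(z,\nu)=h$, substitute $z=h+z_1$ and apply the differential operator with symbol $1/m_{\mu^*}$. The real and imaginary parts of the result are the two equations (11). So $DT$ is onto. Its kernel is finite-dimensional, so it has a bounded right inverse. This holds on complex $X^1$ when $\eta<\eta_0$ and $\eta\notin\mathcal E$. With $\mu_0=\mu_2=0$, it holds on real $X$ for every $\eta\le\eta_0$.

**Continuation lemma.** *Let $T$ be $C^2$ near a zero $(W,\mu^*)$, with $\mu$ finite-dimensional, and let $DT$ have a bounded right inverse $(J_1,J_2)$ there. Let $\Delta(A,\mu)$ be continuous, with norm and Lipschitz constant in $A$ at most $\rho$. For small $\rho$, the equation $T=\Delta$ has a solution within $O(\rho)$ of $(W,\mu^*)$. The constants depend only on the size of the neighbourhood and on the bounds for $T$ and $J$.*

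*Proof.* Let $T_2$ be the Taylor remainder of $T$ after its linear part. For $|\mu-\mu^*|\le2\|J_2\|\rho$, the equation

$$w=\Delta(W+J_1w,\mu)-T_2(J_1w,\mu-\mu^*)$$

is a contraction on the ball $\|w\|\le2\rho$. Its solution $w(\mu)$ is continuous. By Brouwer's theorem, the map $\mu\mapsto\mu^*+J_2w(\mu)$ has a fixed point. There $T=w+T_2=\Delta$. ∎

### 4.2 The averaged chain

The substitution $\varphi_n=\varphi_s(-i)^ne^{ic\tau}u_n$ turns (2) into

$$\frac{du_n}{d\tau}=\frac c2(u_{n-1}-u_{n+1})+rf(u_n),$$

which admits real solutions. Put $u_n=U(x)$ with $x=\delta(\hat v\tau-n)$, $\delta^3=6r/c$ and $\hat v=c+r\mu_1/\delta$. Then

$$\frac3{\delta^3}\big[U(x+\delta)-U(x-\delta)-2\delta U'\big]-\mu_1U'+f(U)=0. \tag{13}$$

Equivalently, $U=K^\delta*\Phi(U)$, where $K^\delta$ has symbol

$$m^\delta(s)=\big[1+i\mu_1s+6i(\delta s-\sin\delta s)/\delta^3\big]^{-1}.$$

Fix a small $t_0>0$ and consider $s$ in the strip.

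- For $|\delta s|\le t_0$, the denominators of $m^\delta$ and $m_\mu$ differ by $O(\delta^2\langle s\rangle^5)$. Each has modulus at least a constant times $\langle s\rangle^3$.
- For $|\delta s|\ge t_0$, both symbols are $O(\delta^2/|s|)$.

Thus $|m^\delta-m_\mu|\le C\delta^2/\langle s\rangle$. The lemma applies on real $X$ with $\Delta=(K^\delta-K_\mu)*\Phi(U)$ and $\rho=O(\delta^2)$. It gives $U=W+O(\delta^2)$ and $\mu_1=\gamma+O(\delta^2)$.

By (13), $U$ is smooth. Its limit at $+\infty$ is a zero of $f$ near $1$, and hence equals $1$. Finally $r/\delta=(r^2c/6)^{1/3}$, which gives (5). This proves Result 2.

### 4.3 The original chain

#### 4.3.1 The advance-delay equation

Define the odd polynomial

$$\Psi(u)=u-\frac1{2r}\Big(u-\frac a3\varphi_s^2u^3+\frac b5\varphi_s^4u^5\Big).$$

Expanding in harmonics gives

$$2e^{-i\phi}\,\Psi(\mathrm{Re}\,Ae^{i\phi})=\Phi(A)+\sum_{l\in\{\pm2,\pm4,-6\}}\Phi_l(A)e^{il\phi}, \tag{14}$$

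where the $\Phi_l$ are polynomials in $A$ and $\bar A$ without constant term.

Insert $y_n=(-1)^{jn}\varphi_su(x)$, with $x=\delta(vt-n)$, into (1). Let $s$ be the frequency dual to $x$, and write $k=\delta s$ and $\Omega(k)=\omega(k-\pi j)$. The equation becomes

$$(\Omega^2-v^2k^2+2i\varepsilon rvk)\,\hat u=2i\varepsilon rvk\,\widehat{\Psi(u)}.$$

We therefore solve $u=M\Psi(u)$, where the multiplier $M$ is given by

$$\frac1{M(s)}=1+\frac{i\,\Theta(k)\,B(k)}{\varepsilon r},\qquad \Theta=vk-\Omega,\qquad B=\frac{vk+\Omega}{2vk}=1-\frac{\Theta}{2vk}. \tag{15}$$

#### 4.3.2 Choice of parameters

Fix $c$ and $j$, and put

$$\delta_j=\Big(\frac{6r\kappa_j}{cv_j}\Big)^{1/3},\qquad N=\frac{q_j}{\delta_j}.$$

Then $\delta_j\asymp c^{-1/3}$ and $N\ge1/\delta_j$. Given $\mu$ near $\mu^*$, we choose $(\kappa,v,q)$ so that, with $\varepsilon=\kappa/c$ and $\delta=q/N$,

$$\Theta(q)=\varepsilon r\mu_0,\qquad \delta\,\Theta'(q)=\varepsilon r\mu_1,\qquad \delta^2\Theta''(q)=2\varepsilon r\mu_2. \tag{16}$$

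With this scaling, the carrier frequency $N$ does not depend on $\mu$.

To solve (16), use the unknowns $(\kappa/\kappa_j,\,v/\kappa,\,q)$. The conditions prescribe $\Theta$, $\Theta'/\kappa$ and $\Theta''/\kappa$ to be of orders $\delta^3$, $\delta^2$ and $\delta$. With zero right sides, the solution is $(\kappa_j,v_j,q_j)$.

This solution is nondegenerate, uniformly in $j$. The last two equations give $q=\pi j+k_*$ and $v=v_*$ nondegenerately, because $\omega'''(k_*)/\kappa=-v_*/\kappa$ is bounded away from zero. The first then reads $G(\kappa):=v_*(\pi j+k_*)-\omega(k_*)=0$, and

$$\kappa G'(\kappa)=\kappa\Big[\frac{\pi j+k_*}{\Lambda}-\frac{1-\cos k_*}{\sqrt\Lambda}\Big]\asymp1.$$

Second derivatives are uniformly bounded, since $\kappa q\asymp1$. The implicit function theorem gives a solution, continuous in $\mu$, with

$$\frac{\kappa}{\kappa_j}=1+O(\delta^2),\qquad q=\pi j+k_*+O(\delta\mu_2),\qquad v=v_*+\frac{\varepsilon r\mu_1}{\delta}+O(\kappa\delta^2\mu_2^2). \tag{17}$$

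#### 4.3.3 Approximation of the multiplier

We show that

$$M(s)=m_\mu(s-N)+\overline{m_\mu(-\bar s-N)}+M_1(s), \tag{18}$$

where $M_1$ has $L^2$ norm $O(\delta)$ on horizontal lines in the strip. By symmetry, take $\mathrm{Re}\,s\ge0$ and write $s=N+t$. The second term of (18) is $O(|s+N|^{-3})$, so its norm is $O(\delta)$.

For $|\delta t|\le t_0$, we use (3), (16) and the fact that the derivatives of $\omega$ are $O(\kappa)$. They give

$$\frac{\Theta}{\varepsilon r}=\mu_0+\mu_1t+\mu_2t^2+t^3+O(\delta\langle t\rangle^4),\qquad B=1+O(\delta\langle t\rangle).$$

For small $t_0$ and $\delta$, it follows that $M(N+t)-m_\mu(t)=O(\delta\langle t\rangle^{-2})$.

For $|\delta t|\ge t_0$, note that on the real axis $\Theta'=v_*-\Omega'+O(\kappa\delta^2)$. The periodic function $(v_*-\Omega')/\kappa$ is nonnegative and vanishes at only one point per period. It is continuous in $\kappa$, including at $\kappa=0$. Hence $|\Theta|\ge C^{-1}\kappa|k-q|$, uniformly in $j$. This bound survives an imaginary shift of $k$ by $O(\delta)$. Also $|B|$ is bounded below, because $\mathrm{Re}\,\Omega\ge1/2$ and $\mathrm{Re}\,k\ge0$. So $M(N+t)$ and $m_\mu(t)$ are both $O(\delta^2/|t|)$.

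This proves (18). The symbol $M_1$ therefore has a real kernel $K_1$ with weighted $L^1$ norm $O(\delta)$. By dominated convergence, $K_1$ depends continuously on $\mu$.

#### 4.3.4 Solution of the nonlinear problem

Define $X_N$ and $X_N^1$ like $X$ and $X^1$, but allow $B_\infty$ to be $2\pi/N$-periodic, with the supremum norm. Products, convolutions and multiplication by $e^{\pm iNx}$ are bounded on $X_N$, uniformly in $N$.

By (18), it suffices to solve

$$u=\mathrm{Re}(Ae^{iNx})+R,\qquad R=K_1*\Psi(u),\qquad A=K_\mu*\big(2e^{-iNx}\Psi(u)\big). \tag{19}$$

For $A$ in a bounded subset of $X_N^1$, the equation for $R$ is a contraction in $X_N$. Its solution is $O(\delta)$ and has Lipschitz constant $O(\delta)$ in $A$.

Let $\Pi:X_N^1\to X^1$ replace $A_\infty$ by its mean. Since the period is $O(\delta)$,

$$\|A-\Pi A\|_{X_N}\le C\delta\|A\|_{X_N^1}.$$

By (14), the last equation in (19) becomes $A-K_\mu*\Phi(\Pi A)=\Delta$, where

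$$\Delta=K_\mu*\Big\{\Phi(A)-\Phi(\Pi A)+2e^{-iNx}\big[\Psi(u)-\Psi(u-R)\big]+\sum_l\Phi_l(A)e^{ilNx}\Big\}.$$

The two differences are $O(\delta)$ in $X_N$, and convolution with $K_\mu$ maps $X_N$ to $X_N^1$. For the sum, we use

$$K*(ge^{ilNx})=\frac{K'*(ge^{ilNx})-K*(g'e^{ilNx})}{ilN},$$

with $K=K_\mu$ and with $K=K_\mu'$. Thus $\Delta=O(\delta)$ in $X_N^1$. The same estimates, applied to the derivative in $A$, give a Lipschitz constant $O(\delta)$.

The left side of the equation is $(A-\Pi A)+T(\Pi A,\mu)$. Its derivative has a right inverse that is bounded uniformly in $N$: the identity on $\ker\Pi$, together with the right inverse of Section 4.1 on $X^1$.

The continuation lemma gives $A=W+O(\delta)$ and $\mu=\mu^*+O(\delta)$. The resulting $u\in X_N$ solves the advance-delay equation in the sense of distributions. That equation then shows $u\in C^2$, so we have a classical solution of (1). Its periodic limit is $\cos Nx+O(\delta)$, which is nonzero.

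Substituting $\mu$ into (17) gives the stated values of $\varepsilon c$, $q$ and $\delta$, and the velocity (6). This proves Result 3.

## 5. A velocity bound for VdP and friction-excited chains

The solutions above are special. To compare them with general motions, consider

$$\ddot y_n+y_n+\kappa(2y_n-y_{n-1}-y_{n+1})=g_n(t)\,\dot y_n,\qquad g_n\le g_+, \tag{20}$$

where $g_+\ge0$ and the $g_n$ are uniformly bounded on finite time intervals.

Bounded solutions of (1) have this form, with $g_+=\varepsilon(1/(4\eta)-1)$. So do solutions of the friction-excited chain of [3], when $y_n$ is measured from steady sliding. The reason is that the friction force is bounded, and is smooth near the steady sliding velocity.

**Result 4.** *Suppose that the initial data are bounded and vanish for $n>0$. If $\beta>0$ and $2\kappa(\cosh\beta-1)<1$, then*

$$|y_n(t)|+|\dot y_n(t)|\le C\exp\big[(v_*\sinh\beta+g_+)t-\beta n\big]. \tag{21}$$

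*Proof.* Let $\omega(D)$ be the real convolution operator with symbol $\omega(k)$, and put $z=\dot y+i\omega(D)y$. Then

$$\dot z=i\omega(D)z+g\,\mathrm{Re}\,z.$$

In $\ell^2$ with weight $e^{\beta n}$, the operator $\omega(D)$ is bounded and invertible, with symbol $\omega(k+i\beta)$. The weighted norm is finite initially and stays finite, because (20) is linear with bounded coefficients. It grows at rate at most $g_++\sup_k|\mathrm{Im}\,\omega(k+i\beta)|$.

Write $w=\omega(k+i\beta)$ and $\sigma=|\mathrm{Im}\,w|$. The point $w^2$ lies on an ellipse with foci $1$ and $\Lambda^2$, so

$$\begin{aligned}(\Lambda^2-1)\cosh\beta&=|w^2-1|+|w^2-\Lambda^2|\\&=\sqrt{(|w|^2-1)^2+4\sigma^2}+\sqrt{(\Lambda^2-|w|^2)^2+4\Lambda^2\sigma^2}\\&\ge\sqrt{(\Lambda^2-1)^2+4(\Lambda+1)^2\sigma^2}.\end{aligned}$$

Thus $\sigma\le v_*\sinh\beta$, and (21) follows. ∎

No excitation therefore advances faster than $(v_*\sinh\beta+g_+)/\beta$. When $\beta=(3g_+/v_*)^{1/3}$ is small and admissible, this bound equals

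$$v_*+\tfrac32\big(g_+^2v_*/3\big)^{1/3}\big(1+O(\beta^2)\big).$$

For (1), the correction is of order $\varepsilon^{2/3}v_*^{1/3}$. The fronts (6) show that this order cannot be lowered.

For fixed $g_+$ and $\kappa\to\infty$, take $\beta=1/(2\sqrt\kappa)$. The velocity is then $O(\sqrt\kappa)$, in both models.

## 6. Conclusions

We have proved that excitation fronts exist in the smooth chain of bistable VdP oscillators, both in its averaged form and in its original form. Their velocity is the maximal group velocity plus a correction that is set by a third-order equation. The linear scaling observed in [3] corresponds to the regime $\varepsilon\ll\kappa\ll1$, where $v_*\approx\varepsilon c$. For these fronts its slope is exactly one, and the next term is $\Gamma c^{1/3}$. For stiff coupling the velocity grows at most like $\sqrt\kappa$, and this bound also holds in the friction-excited chain.

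Several questions remain open.

- We have not proved that the fronts are stable or that a localized nucleus generates them.
- The lower bound on $c$ is not explicit.
- The threshold $\eta_0$ is sharp for (4) with $\gamma\ge0$, but slower fronts may exist above it.
- For the original chain, the construction needs the locking of carrier and envelope. It also excludes the discrete set $\mathcal E$, which we have not shown to be empty.
- For the friction-excited chain, only the upper bound is established.
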